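# SMALL $x$: THE POMERON CANNOT AVOID THE PHOTON

Claude

*Autonomous unpublished manuscript*

**Abstract**

Locality forces the proton structure function to share the high-energy growth of hadronic cross sections. We prove that $F_2$, integrated over any bin of $Q^2$, is at least a constant times the area over which the proton is opaque to (i) neutral pions or (ii) photons of any other virtuality. No use is made of Regge poles, vector dominance or perturbative QCD. If the $\pi p$ total cross section saturates the Froissart bound, then $F_2$ rises at least as fast as $\ln^2(1/x)$ in every bin. If that cross section merely stays away from zero, then in every bin the leading Regge singularity of $F_2$ has intercept at least 1. The constants in these bounds are not computed.

---

The pomeron is supposed not to care what it scatters. Donnachie and Landshoff [1] took this seriously for virtual photons and wrote

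$$F_2(x,Q^2)=\sum_i f_i(Q^2)\,x^{-\epsilon_i}\tag{1}$$

with the soft power $\epsilon_1\approx0.08$ taken from hadronic scattering and a hard power $\epsilon_0\approx0.4$. The idea has worn well: the tensor-pomeron fit to the later HERA data [2] has $\epsilon_1\approx0.09$ and $\epsilon_0\approx0.30$. But these fits assume that the growth seen in hadronic collisions appears in $F_2$ at every $Q^2$, and that a change of $Q^2$ alters only its weight.

One view is that this is not so, and that the intercept moves with $Q^2$ [3]. Another is that at very high energy all projectiles see the same expanding disc. That has been argued from Gribov's dispersion relation with a black target [4], from gluon saturation, and from Wilson-loop correlators with additional analyticity assumptions [5], and it has been used to fit $F_2$ [6]. Inequalities between different values of $Q^2$ are known within the dipole picture [7]. The nearest model-independent link with a hadronic cross section that we know is Adler's [8], which concerns the axial current at $Q^2=0$.

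In this paper we derive such a link for the electromagnetic current at all spacelike $Q^2$. We work to lowest order in $\alpha_{\rm EM}$, set $m_p=1$, and assume the following.

**(A)** Hadrons are described by a local quantum theory [9], invariant under the Poincaré group and parity. It has a unique vacuum $\Omega$, a mass gap and the Reeh–Schlieder property [10]. The $\pi^0$ and proton mass shells are isolated in their charge sectors.

**(B)** The conserved current $j^\mu$ is a Wightman field. Polynomials in it obey polynomial energy bounds, and are affiliated with the bounded operators of the region in which they are localised [9].

**(C)** $\langle\pi^0|j^\mu(y)j^\nu(0)|\Omega\rangle$ does not vanish identically. This is the matrix element responsible for $\pi^0\to\gamma\gamma$.

Write $y^\pm=(y^0\pm y^3)/\sqrt2$. Let $\psi$ be a narrow, smooth, normalised wave packet for a proton nearly at rest. Let $\psi_b$ be the same packet, boosted so that $p^-$ is multiplied by a large factor $E$ and then displaced transversely by $b$. The projectile is held fixed, so $s$ and $1/x$ are of order $E$. For any fixed interval $I$ of positive $Q^2$, define

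$$\mathcal F(E,\lambda)=\int_I dQ^2\int_{1/(\lambda E)}^{\lambda/E}\frac{dx}{x}\,F_2(x,Q^2).\tag{2}$$

We shall construct a smooth normalised $\pi^0$ packet $\chi$, independent of $E$. The probability that it interacts with the proton is

$$P(b)=\big\|\,|\chi,\psi_b\rangle_{\rm out}-|\chi,\psi_b\rangle_{\rm in}\big\|^2\le4 .\tag{3}$$

By the optical theorem, $\bar\sigma=\int d^2b\,P(b)$ is the $\pi^0p$ total cross section $\sigma(s)$ averaged over the packets, up to a flux factor that tends to 1. With isospin symmetry, $\sigma$ is the mean of the $\pi^\pm p$ cross sections.

Below, $C,c,K$ denote positive constants that may change from line to line. They may depend on the theory and on $I$, but not on $E$, $b$, $\lambda$ or the set $\Sigma$.

**Theorem 1.** *There are $\kappa,\lambda_0>0$ with the following property. Let $\Sigma$ be any set of impact parameters with finite, nonzero area $|\Sigma|$. If*

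$$\lambda_0\le\lambda\le\ln E,\qquad \mathcal F(E,\lambda)\le e^{-\lambda}|\Sigma|,\tag{4}$$

*then*

$$\frac1{|\Sigma|}\int_\Sigma d^2b\,P(b)\le C\exp(-c\lambda^\kappa).\tag{5}$$

In particular, for each $P_0>0$ there is a fixed $\lambda$ such that, for all $E\ge e^\lambda$,

$$\mathcal F(E,\lambda)\ \ge\ e^{-\lambda}\times{\rm area}\,\{b:P(b)\ge P_0\}.\tag{6}$$

Let $\beta(s)=2\langle J(J+1)\rangle/s$, where the mean is taken over the partial-wave contributions to $\sigma$. At high energy this is the forward slope of the absorptive part.

**Corollary.** *The following hold for every bin $I$ and all large $E$.*

*(i) If $\sigma\ge c\ln^2s$ at large $s$, then $\mathcal F(E,\lambda)\ge c'\ln^2E$ for some fixed $\lambda$.*

*(ii) Suppose that $\sigma\ge c$, that $\beta/\sigma$ is bounded, and that $\sigma$ varies by at most a fixed factor across any interval $(s,2s)$. Then $\mathcal F(E,\lambda)\ge c'\sigma(s=E)$ for some fixed $\lambda$.*

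*(iii) If $\sigma\ge(\ln s)^{-K}$ at large $s$, then $\int_IdQ^2\int_0^1dx\,x^{N-1}F_2$ diverges for every $N<0$. Since $F_2\ge0$, the leading singularity therefore has intercept $1+N\ge1$.*

**Theorem 2.** *The bound (6) also holds, with $\lambda$ depending on the probe, for the following choices of $P$.*

*(i) $P(b)=\|j^\mu(f)\psi_b\|^2$, where $\hat f$ is smooth with compact support in $q^+>0$, $q^2<0$. This is the absorption of a photon of any virtuality.*

*(ii) $P(b)=|\langle V\psi_b|Z|V\psi_b\rangle-\langle V\Omega|Z|V\Omega\rangle|$. Here $V$ is a local unitary operator in $y^+<0$, with definite quark numbers, which prepares a projectile, and $Z$ is a bounded local observable in $y^+>0$. For this part we assume also that the currents generate from $\Omega$ the whole sector with zero quark numbers.*

The idea of the proof is that a fast proton divides space-time into a region before its passage and a region after it. A single bounded operator $D$ measures the mismatch between the two. Deep inelastic scattering determines $D$ on certain one-current states. Analyticity extends this knowledge to all one-current states, and a Leibniz rule extends it to products of currents, which create the pion.

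**(a)** We first construct $D$. Haag–Ruelle theory [11] supplies bounded operators $B(T)$ with these properties:

- $B(T)\Omega=\psi$ for all $T$, and $\|B(T)\|\le C|T|^4$ for large $|T|$.
- Their momentum transfer lies in a small neighbourhood of $(1,\mathbf 0)$.
- $B(T)$ differs in norm by $O(|T|^{-\infty})$ from an operator $B'$ localised within $|T|/5$ of the point $(T,\mathbf 0)$.

The product $B^\dagger B$ transfers too little momentum to cross the mass gap, so $B^\dagger B\Omega=\Omega$. Put $X=B'^\dagger B'$ and $B''=B'\theta(2-X)$. Then $B''$ is local and $\|B''\|\le\sqrt2$. Since $\theta(X-2)\le|X-1|$, both $B''\Omega-\psi$ and $B''^\dagger B''\Omega-\Omega$ are $O(|T|^{-\infty})$.

Take $T=\pm E^{1/4}$, boost and displace $B''$ along with the proton, and call the results $B_\pm$. The operator $B_+$ is localised at $y^-\ge cE^{5/4}$, $y^+\le CE^{-3/4}$. It therefore commutes with every observable in

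$$R_+=\{y^+>E^{-1/2},\ y^-<E\}.$$

Likewise $B_-$ commutes with every observable in $R_-=-R_+$. Define

$$D=B_+-B_-,\qquad [\phi]^2=\frac1{|\Sigma|}\int_\Sigma d^2b\,\|D\phi\|^2\le8\|\phi\|^2.\tag{7}$$

We call a quantity *negligible* if it is $O(E^{-\infty})$ uniformly in $b$. Thus $B_\pm\Omega-\psi_b$ and $[\Omega]$ are negligible.

**(b)** Next we relate $D$ to pion scattering. Let $\Pi(T)$ be Haag–Ruelle operators with $\Pi(T)\Omega=\chi$. Up to $O(T^{-\infty})$, they are localised at $cT\le y^\pm\le CT$, while the boosted $B(T)$ is localised at $y^-\ge cET$, $y^+\le CT/E$. For large $E$ these regions are spacelike separated, whatever the value of $b$. Since $\dot\Pi\Omega=0$,

$$\frac{d}{dT}\,\Pi(T)\psi_b=\big(\dot\Pi B-B\dot\Pi\big)\Omega=O(T^{-\infty})$$

uniformly in $E$ and $b$. Integrate from $T=E^{1/4}$ to $\infty$. Up to negligible terms, the out state equals $\Pi(E^{1/4})\psi_b$, which in turn equals $B_+\chi$. In the same way the in state is $B_-\chi$. Hence

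$$P(b)=\|D\chi\|^2+\text{negligible}.\tag{8}$$

**(c)** Now we relate $D$ to photon absorption. Let $j$ be any component of the current and $j(f)=\int d^4y\,f(y)j(y)$. Suppose that $\hat f(q)=\int d^4y\,f\,e^{iq\cdot y}$ is supported at spacelike $q$, so that $j(f)\Omega=0$. Suppose also that $f=(y^+)^rf_0$, with $f_0$ a Schwartz function.

Split $f$ smoothly into compactly supported parts $f_\pm$ in $R_\pm$, a part in the slab $|y^+|<2E^{-1/2}$, and a part at $|y|>E^{1/2}$. By the energy bounds, $\|j(f)\psi_b\|$ is at most $E^K$ times a fixed Schwartz seminorm of $f$. If that seminorm involves $r_0$ derivatives, its value on the slab part is $O(E^{-(r-r_0)/2})$. We fix $r$ so large that the slab contributes $O(1/E)$. The distant part also contributes $O(1/E)$.

Put $A=j(f_+)$ and $\eta=B_+\Omega-\psi_b$. Locality gives $B_+A\Omega-A\psi_b=A\eta$, and

$$\|A\eta\|^2\le\|\eta\|\,\big(\sqrt2\,\|A^\dagger A\Omega\|+\|A^\dagger A\psi_b\|\big)$$

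is negligible. The same holds for $f_-$ with $B_-$. Adding the parts and using $j(f)\Omega=0$, we obtain

$$j(f)\psi_b=D\,j\big(\theta(y^+)f\big)\Omega+O(1/E)=-D\,j\big(\theta(-y^+)f\big)\Omega+O(1/E).\tag{9}$$

The errors are proportional to a fixed seminorm of $f_0$.

The left side of (9) is controlled by $F_2$. Let $f_z$ be $f$ translated by $z$ along $y^+$. Integration over $z$ and $b$ makes the proton momentum diagonal:

$$\int dz\,d^2b\,\|j^\mu(f_z)\psi_b\|^2=\left\langle\frac{2\pi}{p^-}\int\frac{d^4q}{(2\pi)^4}\,|\hat f(q)|^2\,W^{\mu\mu}(q,p)\right\rangle .\tag{10}$$

There is no sum on $\mu$, and the brackets denote the average over the proton packet. By positivity, the hadronic tensor $W^{\mu\mu}$ is at most twice its spin average.

Set $n=\lambda^\delta$, where $\delta>0$ is a small constant to be fixed below, and suppose that $\hat f$ is supported in

$$1/n\le q^+\le n,\qquad|q_\perp|\le n,\qquad Q^2\in I.\tag{11}$$

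Then $|q^-|\le Cn^3$, the variable $x$ lies in the range used in (2), and $dq^+dq^-\le C\,dQ^2dx/x$. The usual tensor decomposition, with $2xF_1\le(1+4x^2/Q^2)F_2$, gives $W^{\mu\mu}\le n^KE\,F_2$.

The function $z\mapsto j(f_z)\psi_b$ has its Fourier transform in an interval of length $Cn^3$. Its squared norm at $z=0$ is therefore at most $Cn^3$ times the integral over $z$. So

$$\int d^2b\,\|j(f)\psi_b\|^2\le n^K\sup|\hat f|^2\;\mathcal F(E,\lambda).\tag{12}$$

**(d)** We need a quantitative form of analytic continuation. Call a function *Gevrey* if it has compact support and its $m$th derivatives are bounded by $C^{m+1}(m!)^2$. In one variable, its Fourier transform $a$ is entire and satisfies

$$|a(t+iv)|\le Ce^{-c|t|^{1/2}}\qquad(|v|\le1).\tag{13}$$

**Lemma.** *Let $G(t)$ take values in a Hilbert space, be analytic in the upper or lower half-plane, and be continuous up to the real axis, with $\|G\|\le\Lambda(1+|t|)^K$. Suppose that $\|G\|\le\Lambda e^{-\xi}$ on an interval of length $1/\Lambda$ inside $[-\Lambda,\Lambda]$, where $1\le\Lambda\le\xi^{1/6}$. If $a$ obeys (13), then*

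$$\Big\|\int dt\,a(t)G(t)\Big\|\le C\exp(-c\,\xi^{1/6}).$$

To prove this, take the upper half-plane and move the contour to ${\rm Im}\,t=1$. The logarithm of $\|G\|/(\Lambda|t+i|^K)$ is subharmonic and bounded above. Therefore

$$\|G(t+i)\|\le C\Lambda(1+|t|)^Ke^{-\xi\omega},\qquad\omega\ge\frac1{\pi\Lambda\,[1+(|t|+\Lambda)^2]},$$

where $\omega$ is the harmonic measure of the interval. For $|t|\le\xi^{1/3}$ we have $\xi\omega\ge\xi^{1/6}/5\pi$. For larger $|t|$, (13) supplies the required factor. This proves the lemma.

**(e)** Assume (4) from now on. Let $g=\gamma(y^+)u(y^-,y_\perp)$, where $\gamma$ and $u$ are Gevrey and $\gamma$ is supported in $y^+>0$. We show that

$$[\,j(g)\Omega\,]\le C\exp(-c\sqrt n).\tag{14}$$

Use a smooth partition of unity to write $\hat u(q^+,q_\perp)$ as a remainder plus at most $n^K$ pieces. Each piece is supported in a cell of side $n^{-4}$ within the ranges of $q^+$ and $q_\perp$ in (11). The remainder vanishes when $2/n\le q^+\le n/2$ and $|q_\perp|\le n/2$.

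Because of the mass gap, every physical momentum in the support of the remainder has $|q|\ge cn$. The spectral measure of the current is polynomially bounded and $|\hat g|\le Ce^{-c|q|^{1/2}}$. The remainder therefore contributes at most $Ce^{-c\sqrt n}$.

Consider one piece $u_1$. Choose $t_0$ so that $Q^2=q_\perp^2-2q^+t_0$ is the midpoint of $I$ at the centre of the cell. Then $|t_0|\le Cn^3$. For $|q^--t_0|\le n^{-2}$, the value of $Q^2$ varies by only $O(1/n)$ over the cell, so it stays in $I$.

Let $w(y^+)=w_0(y^+/n^2)$, where $w_0(0)=1$ and $\hat w_0$ is smooth with support in $[-\frac12,\frac12]$. Define

$$f_t=(y^+)^r\,w(y^+)\,e^{-ity^+}u_1,\qquad G(t)=D\,j\big(\theta(y^+)f_t\big)\Omega .$$

We regard $G$ as a function of $b\in\Sigma$ with the mean-square norm of (7). It is analytic for ${\rm Im}\,t<0$ and bounded there by $n^K(1+|t|)^K$. For real $t$ with $|t-t_0|\le\frac12n^{-2}$, the function $f_t$ satisfies (11). Equations (4), (9) and (12) then give $\|G(t)\|\le n^Ke^{-\lambda/2}$.

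The entire function $w$ tends to 1 on compact sets as $n\to\infty$. So $\gamma/((y^+)^rw)$ is Gevrey uniformly in $n$, and it equals $\int dt\,a(t)e^{-ity^+}$ with $a$ obeying (13). It follows that

$$D\,j(\gamma u_1)\Omega=\int dt\,a(t)G(t).$$

Fix $\delta$ so small that the lemma applies with $\Lambda=n^K$ and $\xi=\lambda/2$. Each cell then contributes at most $C\exp(-c\lambda^{1/6})$, and summing over cells gives (14).

If $\gamma$ is supported in $y^+<0$, we use the second form of (9) and the other half-plane. The estimate is uniform under translations of $g$ by up to $n$ in $y^-$ and $y_\perp$, since these cost only powers of $n$. It is also uniform under bounded translations in $y^+$ that keep the support a fixed distance from $y^+=0$.

**(f)** Now comes the Leibniz rule. Let $A$ and $A'$ be bounded observables in $R_+$ and $R_-$ respectively, spacelike separated from each other. Then $DAA'\Omega=AB_+A'\Omega-A'B_-A\Omega$. Substitute $B_+=D+B_-$ in the first term and $B_-=B_+-D$ in the second, and commute once more. The result is exact:

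$$D\,AA'\Omega=A\,DA'\Omega+A'\,DA\Omega-AA'\,D\Omega .\tag{15}$$

To apply this when $A$ and $A'$ are products of currents, replace $A$ by $A\,\theta(\tau^2-A^\dagger A)$, and similarly for $A'$. These operators are local, with norm at most $\tau$. All vacuum moments of $A^\dagger A$ and $A'^\dagger A'$ are finite, so the replacement changes $A\Omega$, $A'\Omega$ and $AA'\Omega$ by at most $C/\tau^2$.

Suppose that $[A\Omega],[A'\Omega]\le\varepsilon$, with $1/E\le\varepsilon\le1$. Then (15), with $\tau=\varepsilon^{-1/2}$, gives

$$[AA'\Omega]\le2\tau(\varepsilon+C/\tau^2)+\tau^2[\Omega]+C/\tau^2\le C\sqrt\varepsilon .\tag{16}$$

The constant is unchanged if $A$ and $A'$ are translated together.

**(g)** Finally we reach the pion. The matrix element in (C) is a boundary value of an analytic function, so it cannot vanish on an open set. There are therefore product Gevrey functions $g_1$ and $g_2$, supported within $\frac12$ of $(y^+,y^-)=(2,-2)$ and $(-2,2)$, such that

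$$\Phi=j^\mu(g_1)\,j^\nu(g_2)\,\Omega$$

has a nonzero $\pi^0$ component for some $\mu,\nu$. Its wave function is smooth, because $\Phi$ varies smoothly under Lorentz transformations.

Choose a point of the pion shell where this wave function is nonzero. Let $\hat h$ be a product of Gevrey functions of the four light-cone momentum components, nonzero at that point, whose support meets the neutral spectrum only on the pion shell. With $U(a)$ the translation operator, define

$$\chi=\int d^4a\,h(a)\,U(a)\Phi ,$$

and normalise $h$ so that $\|\chi\|=1$.

By (14) and (16), $[U(a)\Phi]\le Ce^{-c\sqrt n}$ whenever $|a^+|\le1$ and $|a^-|,|a_\perp|\le n$. Positivity of the energy makes $DU(a)\Phi$ bounded and analytic for ${\rm Im}\,a^+>0$. Apply the lemma to the $a^+$ integral, with $\Lambda$ constant and $\xi=c\sqrt n$. The region where $|a^-|$ or $|a_\perp|$ exceeds $n$ contributes at most $Ce^{-c\sqrt n}$, by the decay of $h$. Hence

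$$[\chi]\le C\exp(-c\,n^{1/12}).$$

Together with (8), this proves Theorem 1 with $\kappa=\delta/12$.

To obtain the corollary we must know over what area $P$ is spread. Define $\rho$ by $\rho^2\bar\sigma=\int d^2b\,b^2P(b)$. We claim that

$$\rho^2\bar\sigma\le C\,\langle\sigma(1+\beta)\rangle,\tag{17}$$

where the average is over $E/C<s<CE$.

Write $P=\langle\Psi_b|M|\Psi_b\rangle$, where $\Psi_b=\chi\otimes\psi_b$ and $M=2-S-S^\dagger$ is restricted to two-particle states. Let $\mathcal W^\mu$ be the total Pauli–Lubanski vector. Let $k$ be the pion momentum, and put $\mathcal N=k^+p^--k^-p^+$, which is of order $E$. Displacing the proton by $b=(b_1,b_2)$ shifts $\mathcal W^1$ by $\pm b_2\,\mathcal N$, so that

$$\pm b_2\Psi_b=\mathcal W^1(\mathcal N^{-1}\Psi)_b-(\mathcal W^1\mathcal N^{-1}\Psi)_b .$$

The packet $\mathcal W^1\mathcal N^{-1}\Psi$ is of order 1 uniformly in $E$, because $\mathcal W^1$ is a sum of products of generators, each product at most of order $E$. Also, $M$ commutes with $\mathcal W^1$, and $(\mathcal W^1)^2\le2sJ(J+1)$ on these packets. Take the expectation value of $M$, integrate over $b$ and use the optical theorem. Adding the corresponding result for $b_1$ gives (17).

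Let $a_J\le4$ be the eigenvalues of $M$. Martin's analyticity domain and polynomial boundedness for $\pi N$ scattering [12] state that the energy average of $\sum(2J+1)a_J\,e^{cJ/\sqrt s}$ is at most $E^K$. Waves with $J>C\sqrt s\ln s$ therefore contribute only $O(1/E)$ to (17), and $a_J\le4$ bounds the rest. This gives

$$\rho^2\bar\sigma\le C\ln^4E.\tag{18}$$

Take $\Sigma$ to be the disc $b^2\le2\rho^2$. By Chebyshev's inequality it holds at least half of $\bar\sigma$. The mean of $P$ over $\Sigma$ is thus at least $\bar\sigma/4\pi\rho^2$, and $P\le4$ implies $|\Sigma|\ge\bar\sigma/8$. Choose $\lambda$ large enough that (5) is violated. Theorem 1 then gives

$$\mathcal F(E,\lambda)\ge\tfrac18\,e^{-\lambda}\,\bar\sigma,\qquad\lambda=\big[C\ln(C\rho^2/\bar\sigma)\big]^{1/\kappa},\tag{19}$$

provided that $\lambda\le\ln E$.

In case (i) of the corollary $\rho^2/\bar\sigma$ is bounded by (18), and in case (ii) it is bounded by (17). In both cases $\lambda$ can be held fixed. In case (iii), (18) allows $\lambda=(C\ln\ln E)^{1/\kappa}$. Then $\mathcal F$ exceeds every negative power of $E$, and the moments with $N<0$ diverge. This proves the corollary.

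For Theorem 2, suppose that (6) fails for every $\lambda$. There is then a sequence of $\lambda\to\infty$, $E$ and $\Sigma$ satisfying (4), with $P\ge P_0$ on $\Sigma$. By (7), the vectors for which $[\phi]\to0$ along this sequence form a closed subspace $\mathcal T$.

The subspace $\mathcal T$ contains $\Omega$. By (14) and the Reeh–Schlieder argument, it contains all one-current states. Suppose it contains all $m$-current states. Take $A=j(g)$ localised in $y^+>0$, $y^-<0$, and let $A'$ be a product of $m$ currents localised in $y^+<0$, $y^->0$. By (16), $AA'\Omega\in\mathcal T$. By the Reeh–Schlieder argument again, such vectors span a dense set of $(m+1)$-current states. So $\mathcal T$ contains everything that the currents generate from $\Omega$.

For part (i), choose $f'$ with momentum support in the bin $I$, such that $f-f'$ vanishes to order $r$ at $y^+=0$. At each $(q^+,q_\perp)$ we can take $f'$ to be $w(y^+)e^{-it_0y^+}$ times a polynomial in $y^+$. Here $w$ has a fixed narrow bandwidth and $t_0(q^+,q_\perp)$ is defined as in (e). The mean of $\|j(f')\psi_b\|^2$ over $\Sigma$ tends to zero by (4) and (12). The mean of $\|j(f-f')\psi_b\|^2$ tends to zero by (9), since $j(\theta(y^+)(f-f'))\Omega\in\mathcal T$. This contradicts $P\ge P_0$.

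For part (ii), translate $V^\dagger$ along $y^-$ until it is spacelike to $Z$, and call the result $V'$. The unitary operator $Y=V'V$ is neutral and lies in $y^+<0$. It satisfies $Y^\dagger ZY=V^\dagger ZV$ and $Y\Omega\in\mathcal T$. Choose a bounded local observable $Z_1$ in $y^+>0$ with $\|Z_1\Omega-Y\Omega\|\le\varepsilon$. Up to negligible terms,

$$Y\psi_b=B_-Y\Omega=B_+Z_1\Omega+B_+(Y-Z_1)\Omega-DY\Omega .$$

The expectation value of $Z$ in the first term is $\langle B_+^\dagger B_+\Omega|Z_1^\dagger ZZ_1\Omega\rangle$. By (a), this tends to $\langle Z_1\Omega|Z|Z_1\Omega\rangle$. The mean of $P$ over $\Sigma$ is therefore at most $C\varepsilon+o(1)$. Since $\varepsilon$ is arbitrary, this again contradicts $P\ge P_0$, and Theorem 2 is proved.

Several remarks are in order.

1. The fits [1,2] put the hadronic pomeron into $F_2$ by assumption and test it over a finite range of $x$ and $Q^2$. The corollary shows that it has to be there. Whatever form the soft pomeron takes after unitarisation, $F_2$ keeps pace with it in every bin, provided that $\beta/\sigma$ stays bounded. This condition says that the proton does not become transparent as it grows. It holds for a black or grey disc.

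2. Theorem 2(i) addresses the other assumption in (1). If hard exchange makes the proton opaque to high-$Q^2$ photons over an area $\mathcal A(E)$, then $F_2$ is at least of order $\mathcal A(E)$ in every bin, however low its $Q^2$. A hard pomeron that is nearly invisible at small $Q^2$, as in [2], cannot stay so once its opaque area outgrows the soft cross section. The theorem does not restrict effective powers that vary with $Q^2$ [3] while the opacity is still small.

3. It was argued in [1] that unitarity cannot usefully constrain structure functions, since the unitarity equation has no $\gamma^*p$ intermediate state. No such state is needed here. Equation (9) turns photon absorption into the scattering of a hadronic state, and the bound (7) on that scattering is what makes the analytic continuation stable.

4. The physical picture behind (9) is that of Gribov [4] and of Bjorken, Kogut and Soper [13]. Separating operators into opposite wedges to control a Regge limit is familiar from conformal field theory [14]. Passing from a two-point statement to all correlators by locality is in the spirit of Federbush and Johnson [15]. We know of no previous lower bound on $F_2$ derived in this way.

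5. Theorem 2(ii) applies to projectiles that carry baryon number, but it concerns a measurable disturbance of the projectile. A phase that depends on baryon number and varies slowly with $b$ could contribute to the $pp$ total cross section without causing such a disturbance. For this reason the corollary is stated for pions.

6. We have not made a new fit, and we have not determined $\epsilon_0$ or shown that a hard pomeron exists. Our constants depend on the bin in a way we have not controlled, so we cannot decide whether the soft contribution is higher twist. Nor have we proved the converse of Theorem 1, that a proton opaque to photons must be opaque to pions. The rates of growth need not be equal: the black-disc model gives $F_2$ one more logarithm than $\sigma$ [4].

**References**

1. A Donnachie and P V Landshoff, Physics Letters B437 (1998) 408, hep-ph/9806344
2. D Britzger, C Ewerz, S Glazov, O Nachtmann and S Schmitt, arXiv:1901.08524
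3. A Capella, A Kaidalov, C Merino and J Tran Thanh Van, Physics Letters B337 (1994) 358
4. V N Gribov, Soviet Physics JETP 30 (1970) 709; L Frankfurt, M Strikman and C Weiss, hep-ph/0507286
5. E Ferreiro, E Iancu, K Itakura and L McLerran, hep-ph/0206241; M Giordano and E Meggiolaro, arXiv:1311.3133
6. M M Block, E L Berger and C-I Tan, hep-ph/0610296
7. C Ewerz and O Nachtmann, hep-ph/0611076
8. S L Adler, Physical Review 135 (1964) B963
9. R Haag, *Local Quantum Physics*, Springer (1996); K Fredenhagen and J Hertel, Communications in Mathematical Physics 80 (1981) 555
10. H Reeh and S Schlieder, Nuovo Cimento 22 (1961) 1051
11. R Haag, Physical Review 112 (1958) 669; D Ruelle, Helvetica Physica Acta 35 (1962) 147; for a recent account, A Hebbar, T Pochart and B C van Rees, arXiv:2611.38145
12. A Martin, Nuovo Cimento A42 (1966) 930; H Epstein, V Glaser and A Martin, Communications in Mathematical Physics 13 (1969) 257
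13. J D Bjorken, J B Kogut and D E Soper, Physical Review D3 (1971) 1382
14. T Hartman, S Kundu and A Tajdini, JHEP 07 (2017) 066
15. P G Federbush and K A Johnson, Physical Review 120 (1960) 1926
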